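\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[margin=1.4in]{geometry}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\xc}{\operatorname{xc}}
\newcommand{\ocp}{\operatorname{ocp}}
\newcommand{\STAB}{\operatorname{STAB}}
\newcommand{\lab}{\operatorname{lab}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\half}{\tfrac12}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}
\title{Tight Bounds for Stable Set Polytopes of Graphs Whose Odd Cycles Meet Few Faces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Stable Set Polytopes of Graphs Whose Odd Cycles Meet Few Faces}
\institute{}
\maketitle

\begin{abstract}
Let $G$ be an $n$-node plane graph in which the boundaries of $k$ faces meet every odd face. For fixed $k$, we show that the worst-case extension complexity of the stable set polytope of $G$ is $n^{\Theta(\sqrt k)}$. A maximum weight stable set can be found in time $f(k)\,n^{O(\sqrt k)}$. The problem is W[1]-hard in $k$, and this exponent is optimal under the Exponential Time Hypothesis. It follows that no single exponent, for extended formulations or (unless FPT${}={}$W[1]) for algorithms, serves all classes that exclude a planar odd minor. The upper bound extends to every surface.
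\end{abstract}

\section{Introduction}

The stable set polytope $\STAB(G)$ of a bipartite graph is described by its edge constraints and the bounds on the variables. A line of work motivated by integer programs with bounded subdeterminants asks how many odd cycles one can allow before this simplicity is lost. Let $\ocp(G)$ be the maximum number of disjoint odd cycles in $G$. When $\ocp(G)\le1$, the algorithm of Artmann, Weismantel and Zenklusen~\cite{AWZ} finds a maximum weight stable set in polynomial time. For the same graphs, Conforti, Fiorini, Huynh and Weltge~\cite{CFHW} proved $\xc(\STAB(G))=O(n^2)$. Here the \emph{extension complexity} $\xc(P)$ is the least number of inequalities in an \emph{extended formulation} of $P$, that is, in a linear system whose solution set projects onto $P$.

Polynomial time algorithms are now known for graphs of bounded genus and bounded $\ocp$~\cite{CFHJW}, for all graphs of bounded $\ocp$~\cite{FJWY}, and for graphs of bounded OCP-treewidth~\cite{CGKMW}. Most recently, Fiorini, Kober and McFarland~\cite{FKM} treated graphs embedded in a fixed surface with a bounded number of disjoint odd faces. All of these classes exclude a planar graph as an \emph{odd minor}, that is, as a graph obtainable by deletions and contractions of cuts. It is conjectured in~\cite{FKM} that this condition marks the exact limit of polynomial solvability among odd-minor-closed classes.

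In each of these algorithms, the degree of the polynomial depends on the class. To our knowledge, it was not known whether any such dependence is necessary. For even-faced embeddings, an algorithm whose exponent is independent of the genus is conjectured in~\cite{FKM}, where a claimed proof by Barish is also reported.

We show that the dependence is necessary, already for planar graphs, and we determine it for a natural parameter. All embeddings of input graphs are cellular, and a face is \emph{odd} if its boundary walk has odd length. An \emph{odd face cover} is a set of faces such that every odd face shares a node with one of them. A maximal family of disjoint odd faces is an odd face cover. So is any set of faces whose boundaries meet all odd cycles. Our main result is the following, where ETH is the Exponential Time Hypothesis.

\begin{theorem}\label{thm:lower}
\begin{enumerate}[(i)]
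\item For every $k\ge12$ there are arbitrarily large plane graphs $G$ that have an odd face cover of size at most $k$ and satisfy $\xc(\STAB(G))\ge n^{\sqrt k/50}$, where $n=|V(G)|$.
\item On plane graphs given with an odd face cover of size $k$, the maximum weight stable set problem is W[1]-hard in $k$. Under ETH it cannot be solved in time $f(k)\,n^{o(\sqrt k)}$ for any computable $f$.
\item On graphs embedded with Euler genus $g$ and given with an odd face cover of size one, the problem is W[1]-hard in $g$. Under ETH it cannot be solved in time $f(g)\,n^{o(g/\log g)}$ for any computable $f$.
\end{enumerate}
This holds even if the weights are integers bounded by a fixed polynomial in $n$, and the boundaries of the faces in the cover meet all odd cycles.
\end{theorem}

\begin{corollary}\label{cor:minor}
On planar graphs with no odd minor isomorphic to a given planar graph $H$, the maximum weight stable set problem is W[1]-hard in $h:=|V(H)|$, and under ETH it has no algorithm running in time $f(h)\,n^{o(\sqrt h)}$. For infinitely many $H$, the class contains arbitrarily large graphs with $\xc(\STAB(G))\ge n^{\Omega(\sqrt h)}$.
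\end{corollary}

Our second result matches the exponents in (i) and (ii) up to a constant factor, and the exponent in (iii) up to a logarithmic factor.

\begin{theorem}\label{thm:upper}
Let $G$ be an $n$-node graph embedded in a surface of Euler genus $g$, with an odd face cover of size $k\ge1$. Then $\STAB(G)$ has an extended formulation of size
\[
(g+k+1)^{O(g+k)}\cdot n^{O\left(\sqrt{(g+1)(g+k)}\right)} .
\]
Given the embedding and the cover, it can be constructed within the same time bound.
\end{theorem}

By linear programming, Theorem~\ref{thm:upper} gives an algorithm for arbitrary weights, and it contains the main theorem of~\cite{FKM}. It also covers the two kinds of planar graphs that obstruct bounded OCP-treewidth~\cite{CGKMW}: those with two odd faces, and those whose odd faces all touch the outer face.

The graphs in Theorem~\ref{thm:lower} have many disjoint odd cycles. We do not settle whether the exponent must grow with $\ocp(G)$, nor whether (ii) and (iii) hold for unit weights.

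The difficulty in Theorem~\ref{thm:lower} is to copy information. Away from the $k$ faces the graph is planar and bipartite, so it can express only monotone constraints, and the usual crossover gadgets are unavailable. A bundle of parallel edges can carry a number in unary, but it cannot be split into two copies without crossings. We get around this with a \emph{counter} that runs along one face. It repeatedly adds $1$ to its number modulo $q$, and exposes a single bit at each step, which says whether the number is currently zero. These bits reproduce the number as often as we like.

The rest of the reduction uses Marx's Grid Tiling problem (see~\cite{book}). The same problem was used for Steiner trees with terminals on few faces~\cite{KNL}, and exponents of the form in Theorem~\ref{thm:upper} are known from multiway cuts on surfaces~\cite{CCMM}. Our polyhedral lower bound projects a face onto a correlation polytope, as in~\cite{FMPTW}.

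For Theorem~\ref{thm:upper} we regard the slack edges of a stable set as curves in the dual graph, following~\cite{CFHW,CFHJW,FKM}. We assemble the curves by a dynamic program, similar in spirit to the one over sketches in~\cite{FJWY}. The curves have to satisfy $g+k-1$ homology constraints. Tracking these exactly, as in~\cite{CFHJW,MSW}, would cost a factor $n^{O(g+k)}$. We prove that it is enough to impose them modulo a small number on each solution, and exactly on the average of the solutions.

\paragraph{Outline}
Section~\ref{sec:counter} constructs the counter. Section~\ref{sec:lower} derives Theorem~\ref{thm:lower} and Corollary~\ref{cor:minor}. Section~\ref{sec:upper} describes the extended formulation of Theorem~\ref{thm:upper}, and Section~\ref{sec:correct} proves that it is correct.

\section{Counting along a face}\label{sec:counter}

It is convenient to work with Boolean variables first and to pass to stable sets afterwards. We write $[P]$ for the truth value, $0$ or $1$, of a statement $P$.

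\begin{definition}
A \emph{system} consists of Boolean variables, some of which are called \emph{exposed}, a set of \emph{clauses}, and a \emph{penalty} $\ell$. Every clause has the form $a\to b$ or $a\to\neg b$, and in the second case $b$ is exposed. The penalty is an affine function with integer coefficients that is nonnegative on every assignment satisfying the clauses. A satisfying assignment is \emph{good} if $\ell=0$.
\end{definition}

We view a system as a multigraph whose nodes are the variables and whose edges are the clauses. When we combine systems, we add their penalties. Adding clauses to a system gives a system.

\begin{lemma}\label{lem:counter}
For all $q\ge3$ and $d\ge1$ there is a system with $O(dq^3)$ variables and clauses, whose penalty has coefficients $O(dq^2)$, with the following properties.
\begin{enumerate}[(i)]
\item It can be drawn in a rectangle without crossings, so that the exposed variables form a path along the bottom side, and certain variables $o_0,\dots,o_{dq-1}$ lie on the top side in this order.
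\item The restrictions of the good assignments to $o_0,\dots,o_{dq-1}$ are exactly the $q$ vectors given by $o_s=[s\not\equiv a \pmod q]$, for $a\in\Z_q$.
\end{enumerate}
\end{lemma}

We call this system a \emph{counter}, the variables $o_s$ its \emph{taps}, and $a$ its \emph{value}. The taps split into $d$ \emph{periods} of $q$ consecutive taps. Each period has one tap for every element of $\Z_q$.

The counter is made of blocks. A \emph{block of height $m$} has exposed variables $t_1,\dots,t_m$ and further variables $u_{ij}$ for $1\le i\le j\le m$. Its clauses are
\[
t_{i+1}\to t_i,\qquad u_{ii}\to t_i,\qquad u_{ii}\to\neg t_{i+1},\qquad u_{ij}\to u_{i-1,j},\qquad u_{ij}\to u_{i,j+1},
\]
whenever both variables exist. With the convention $t_{m+1}:=0$, its penalty is
\[
\ell:=m^2\Big(t_1-\sum_{i}u_{ii}\Big)+\sum_{i<j}(u_{ij}-t_i+t_{j+1}).
\]

\begin{lemma}\label{lem:block}
A block of height $m$ is a system. It has exactly one good assignment for each \emph{state} $p\in\{0,\dots,m\}$, namely $t_i=[i\le p]$ and $u_{ij}=[i\le p\le j]$, and it has no others.
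\end{lemma}

\begin{proof}
In a satisfying assignment we have $t_i=[i\le p]$ for some $p$, and then $t_i-t_{j+1}=[i\le p\le j]$. Since $u_{ii}\le[p=i]$, the first bracket in $\ell$ is $0$ or $1$. If it is $1$, then $\ell\ge m^2-\binom m2>0$. If it is $0$, then $u_{ii}=[p=i]$ for all $i$, and the last two kinds of clauses give $u_{ij}\ge[i\le p\le j]$. In this case $\ell\ge0$, with equality only for the assignment in the statement. That assignment satisfies all clauses. \qed
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.55]
\draw (0,0)--(16,0);
\foreach \h in {1,2,3} {\draw[double] (7-\h,\h)--(9+\h,\h);}
\draw[dashed] (4,3)--(4,4.3) node[above] {tap};
\foreach \m/\x in {3/0,4/8} {
 \foreach \i in {1,...,\m} {
  \draw (\x+2*\i,1)--(\x+2*\i-1,0);
  \ifnum\i<\m \draw (\x+2*\i,1)--(\x+2*\i+1,0); \fi
  \foreach \j in {\i,...,\m} {
   \ifnum\j<\m \draw (\x+\i+\j,\j-\i+1)--++(1,1); \fi
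   \ifnum\i>1 \draw (\x+\i+\j,\j-\i+1)--++(-1,1); \fi
  }}}
\foreach \m/\x in {3/0,4/8} {
 \foreach \i in {1,...,\m} {
  \fill (\x+2*\i-1,0) circle (.17);
  \foreach \j in {\i,...,\m} {\draw[fill=white] (\x+\i+\j,\j-\i+1) circle (.17);}}}
\fill (7,0) circle (.17);
\end{tikzpicture}
\caption{An $A$-block followed by a $B$-block, for $q=4$. Exposed variables are black. Double lines are equalities.}\label{fig:blocks}
\end{figure}

\begin{proof}[of Lemma~\ref{lem:counter}]
Draw a block by placing $t_i$ at $(2i-1,0)$ and $u_{ij}$ at $(i+j,\,j-i+1)$, as in Figure~\ref{fig:blocks}. In state $p$, the leftmost and rightmost variables at height $h\ge1$ are
\[
u_{1h}=[1\le p\le h]\qquad\text{and}\qquad u_{m+1-h,m}=[p\ge m+1-h].
\]
Let $L$ and $R$ be the numbers of ones among the leftmost and the rightmost variables, respectively, at heights $1,\dots,q-1$. On each side the ones lie above the zeros, so $L$ and $R$ determine these variables.

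We use two kinds of blocks. An \emph{$A$-block} has height $q-1$. In state $p$ it has $R=p$. It has $L=q-p$ if $p\ge1$, and $L=0$ if $p=0$. Thus $L+R\equiv0\pmod q$. Its top variable $u_{1,q-1}$ equals $[p\ne0]$.

A \emph{$B$-block} has height $q$, and we add $1-t_1$ to its penalty to exclude state $0$. In state $p\in\{1,\dots,q\}$ it has $L=q-p$ and $R=p-1$. Thus $L+R=q-1$. For both kinds of blocks, every $L\in\{0,\dots,q-1\}$ occurs in exactly one state.

Place $A$-blocks $A_0,\dots,A_{dq-1}$ in a row, with a $B$-block between any two consecutive ones. At each height $1,\dots,q-1$, force the rightmost variable of each block to equal the leftmost variable of the next block, using two parallel clauses. Between consecutive blocks, insert a new exposed variable that implies the last exposed variable of the first block and the first exposed variable of the second. We call it a \emph{spacer}. A spacer restricts nothing, since it can be set to $0$. Let $o_s$ be the top variable of $A_s$. Nothing is drawn above $o_s$, so (i) holds.

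In a good assignment, the state $p_0$ of $A_0$ is arbitrary and determines all other states. If $A_s$ is in state $p_s$, then the following $B$-block has $L=p_s$ and $R=q-1-p_s$. Hence $p_{s+1}\equiv p_s+1\pmod q$. Therefore $o_s=0$ if and only if $s\equiv-p_0\pmod q$, which proves (ii). \qed
\end{proof}

\section{The lower bounds}\label{sec:lower}

We consider constraint satisfaction problems (CSPs) whose variables take values in $\Z_q$. Each constraint is given by a list of exactly $q$ allowed tuples, indexed by $\Z_q$, where repetitions are permitted. Each variable occurs in some constraint. The \emph{incidence graph} $J$ joins each constraint to the variables that occur in it. A \emph{solution} chooses a value for each variable and an index for each constraint, such that every chosen tuple agrees with the chosen values.

\begin{lemma}\label{lem:csp}
From such a CSP with $q\ge3$ one can compute in polynomial time an embedded graph $G$ with $O(|E(J)|\,q^4)$ nodes, and an inequality $w^\top x\le W$ that is valid for $\STAB(G)$, such that the following hold.
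\begin{enumerate}[(i)]
\item The weights $w$ are positive integers bounded by a fixed polynomial in $|V(G)|$.
\item The face $\{x\in\STAB(G)\mid w^\top x=W\}$ has an affine image equal to the convex hull of the vectors $([a_v=a])_{v\in V(J),\,a\in\Z_q}$, where $(a_v)_{v\in V(J)}$ ranges over the solutions.
\item The embedding has Euler genus at most $2|E(J)|$, and the boundary of one face meets all odd cycles. If $J$ is connected and planar, we may instead require that $G$ is plane and that the boundaries of $|V(J)|$ faces meet all odd cycles.
\end{enumerate}
\end{lemma}

We first explain how the lemma gives the lower bounds.

\begin{proof}[of Theorem~\ref{thm:lower}]
An instance of Grid Tiling consists of nonempty sets $S_{ij}\subseteq\{1,\dots,N\}^2$ for $1\le i,j\le\kappa$. It asks for pairs $s_{ij}\in S_{ij}$ such that $s_{ij}$ and $s_{i+1,j}$ agree in the first coordinate, and $s_{ij}$ and $s_{i,j+1}$ agree in the second. The problem is W[1]-hard in $\kappa$, and under ETH it has no $f(\kappa)N^{o(\kappa)}$-time algorithm~\cite[Theorem~14.28]{book}.

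For $\kappa,N\ge2$, write the instance as a CSP with $q=N^2$. It has one constraint for each cell, and one variable for the coordinate shared by each two adjacent cells. Then $J$ is a subdivided grid with at most $3\kappa^2$ nodes. By Lemma~\ref{lem:csp}, the instance has a solution if and only if $G$ has a stable set of weight $W$. This proves (ii).

For (i), let $\kappa:=\lfloor\sqrt{k/3}\rfloor\ge2$ and $N:=2^b$, and identify $\{1,\dots,N\}$ with $\{0,1\}^b$. Let $S_{ii}$ consist of all pairs with equal entries, and let $S_{ij}$ consist of all pairs when $i\ne j$. The feasible choices are exactly $s_{ij}=(z_j,z_i)$, where $z=(z_1,\dots,z_\kappa)\in\{0,1\}^{\kappa b}$. Every entry of $zz^\top$ is determined by a single $s_{ij}$, so it is a linear function of the vector in Lemma~\ref{lem:csp}(ii). Hence a face of $\STAB(G)$ has $\conv\{zz^\top\mid z\in\{0,1\}^{\kappa b}\}$ as an affine image. The extension complexity of this correlation polytope is at least $1.5^{\kappa b}$~\cite{KW}. Since $n=O(\kappa^22^{8b})$, we have $n\le2^{9b}$ for all large $b$. Therefore $\xc(\STAB(G))\ge n^{\kappa/16}\ge n^{\sqrt k/50}$.

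For (iii), we use CSPs with $m$ binary constraints over a domain of size $N$. They are W[1]-hard in $m$, as they include the clique problem. Under ETH they have no $f(m)N^{o(m/\log m)}$-time algorithm, by Marx's lower bound for Partitioned Subgraph Isomorphism~\cite{Marx}. Apply Lemma~\ref{lem:csp} with $q=N^2$ and $|E(J)|=2m$. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:minor}]
Let $H$ be a maximal planar graph on $9k+3$ nodes that contains $3k+1$ disjoint triangles. Let $G$ be a plane graph with $k$ faces whose boundaries meet all odd cycles. By Theorem~\ref{thm:lower}, it suffices to show that $H$ is not an odd minor of $G$.

Suppose that it is. The deletions and contractions turn the embedding of $G$ into an embedding of $H$, in which every face is a triangle. Each of the $k$ faces ends up inside one face of $H$, so its boundary meets the branch sets of at most three nodes of $H$. Hence, for one of the $3k+1$ triangles, the three branch sets avoid all $k$ boundaries. Contracting a cut preserves the parity of cycles, so the union of these branch sets contains an odd cycle of $G$. This is a contradiction. \qed
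\end{proof}

\begin{proof}[of Lemma~\ref{lem:csp}]
For every $v\in V(J)$ take a counter with $q\deg_J(v)$ periods, and denote its value by $a_v$. Reserve $q$ consecutive periods for each edge at $v$.

Consider an edge between a constraint $c$ and a variable $v$. Let $\pi(a)$ be the entry for $v$ in the tuple of $c$ with index $a$. Lay a narrow band between the two reserved stretches, and number their periods by $\Z_q$ so that equal numbers face each other across the band. For each $a\in\Z_q$, let $o$ be the tap for $a$ in period $a$ of $c$, and let $o'$ be the tap for $\pi(a)$ in period $a$ of $v$. Add the clause $o'\to o$. These $q$ clauses run parallel inside the band. In a good assignment, the clause for $a$ says that $a_c=a$ implies $a_v=\pi(a)$. So the values taken in good assignments are exactly the solutions of the CSP.

If $J$ is connected and planar, replace each node of a plane drawing of $J$ by a disk. Wrap its counter around the disk with the bottom side inward, reserve the stretches in the cyclic order of the edges, and let the bands follow the edges. In general, wrap all counters one after another around a single disk, and route each band over its own handle. In both cases, use spacers to close the exposed paths into a cycle around each disk. The resulting multigraph is connected. Passing to the cellular embedding with the same rotation system does not increase the genus, and the disks remain faces.

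It remains to turn the system into a graph $G$. Replace each variable $a$ of degree $d$ by a path on $2d$ nodes, which are labeled $a^+$ and $a^-$ alternately. Assign the $d$ consecutive pairs of nodes to the $d$ clauses at $a$, in cyclic order. A clause $a\to b$ becomes an edge $a^+b^-$ between the assigned pairs, and a clause $a\to\neg b$ becomes an edge $a^+b^+$. Draw the path along a small circle around the position of $a$, leaving one gap. If $a$ is exposed, let the gap open toward the disk. Then all nodes of its path lie on the face that contains the disk. After these nodes are deleted, every edge joins a $+$ node to a $-$ node. This proves (iii).

Let $F$ be the set of edges of all these paths. Evaluate the penalty $\ell$ on $x\in\R^{V(G)}$ by reading each variable $a$ from the first node labeled $a^+$. Let $M$ be one more than the sum of the absolute values of all coefficients of $\ell$, including its constant term. Our inequality is
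\[
M\sum_{uv\in F}(x_u+x_v)-\ell(x)\le M|F|,
\]
with the constant moved to the right. It satisfies (i). A stable set that misses an edge of $F$ satisfies it strictly, by the choice of $M$. A stable set that meets every edge of $F$ alternates along each path. Such stable sets correspond bijectively to satisfying assignments, and for them the inequality reads $\ell\ge0$. So the inequality is valid, and it is tight exactly on the good assignments. Finally, $[a_v=a]$ equals one minus a tap, which gives (ii). \qed
\end{proof}

\section{The extended formulation}\label{sec:upper}

Let $G$ be as in Theorem~\ref{thm:upper}, with at least one edge. We first cut the surface open along the cover, so that the slack edges of a stable set form disjoint curves. We then describe a polytope generated by such curves.

\subsection{Cutting the surface open}

Let $Z$ be the set of nodes on the faces of the cover. Assign each $z\in Z$ to one such face incident with it. If a face receives no node, drop it and decrease $k$; this does not change $Z$. Inside each remaining face draw a star that joins a new point to the assigned nodes, and remove a thin open neighborhood of the star. We obtain a surface $\Sigma$ with $k$ holes.

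Every edge at a node $z\in Z$ now ends on the boundary of $\Sigma$, at its own \emph{copy} of $z$. Place two more copies of $z$ next to these, to avoid loops and parallel boundary edges. Let $T$ be the set of all copies. The copies of any one node are consecutive along a hole. We add the boundary segments between consecutive nodes of $T$ as \emph{boundary edges}. The edges that come from $G$ are called \emph{original}. Every face is a disk, and a face with no boundary edge is an even face of $G$.

We give each edge $e=uv$ a row vector $B_e$, with entries $\pm1$ at $u$ and $v$ and zeros elsewhere. For an original edge, both entries are $-1$. A closed walk is \emph{balanced} if an even number of its edges have two equal entries. Each boundary edge occurs exactly once among all facial walks, so we can choose the rows of the boundary edges to make every face balanced. Next, put a new node in each face and join it to all corners. Choose the rows of the new edges one after another so that all resulting triangles are balanced. The last triangle of a face is balanced automatically, because the face is.

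Let $(V',E')$ be the resulting triangulation of $\Sigma$, and let $B$ be the matrix with rows $B_e$. For each triangle $\Delta$, balancedness gives signs $\varepsilon(\Delta,e)$ with $\sum_{e\in\Delta}\varepsilon(\Delta,e)B_e=0$. We call $y\in\R^{E'}$ \emph{closed} if
\[
\sum_{e\in\Delta}\varepsilon(\Delta,e)\,y_e=0\qquad\text{for every triangle }\Delta .
\]
Every vector $B\xi$ is closed.

We work with the centered coordinates $\xi_v=x_v-\half$. Then $(B\xi)_{uv}=1-x_u-x_v$ is the slack of an original edge $uv$. A vector $\sigma\in\{\pm\half\}^T$ is \emph{consistent} if it gives the same value to all copies of each node. For a boundary edge $e$, the number $B_e\xi$ depends only on $\sigma=\xi|_T$, and we also write it as $B_e\sigma$.

The next lemma measures how far a closed vector is from having the form $B\xi$. Put $r:=g+k-1$.

\begin{lemma}\label{lem:label}
One can compute in polynomial time a linear map $\lab:\R^T\times\R^{E'}\to\R^r$ with integer coefficients and the following properties. Let $y$ be closed, with $y_e=B_e\sigma$ on all boundary edges.
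\begin{enumerate}[(i)]
\item We have $\lab(\sigma,y)=0$ if and only if $y=B\xi$ for some $\xi$ with $\xi|_T=\sigma$.
\item Suppose that $\sigma\in\{\pm\half\}^T$, that $y$ is integer, and that $\lab(\sigma,y)=m\eta$ with $m\in\Z_{>0}$ and $\eta\in\Z^r$. Then $y=B\xi+m\zeta$, where $\xi\in(\Z+\half)^{V'}$ extends $\sigma$, and $\zeta$ is a closed integer vector that vanishes on the boundary edges and has $\lab(0,\zeta)=\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a spanning forest of $(V',E')$ in which every component contains exactly one node of $T$. Cutting $\Sigma$ along the forest leaves it connected. So the edges that are neither forest edges nor boundary edges contain the dual of a spanning tree on the triangles. By Euler's formula, $1-\chi(\Sigma)=r$ edges are left over.

Given $(\sigma,y)$, let $\xi$ be the unique extension of $\sigma$ such that $\rho:=y-B\xi$ vanishes on the forest. Define $\lab(\sigma,y)$ as the restriction of $\rho$ to the $r$ leftover edges.

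Under our assumption, $\rho$ is closed and also vanishes on the boundary edges. By repeatedly removing a leaf of the dual tree, we can express every entry of $\rho$ as an integer combination of the entries of $\lab(\sigma,y)$. This gives (i). In the situation of (ii), $\xi$ has entries in $\Z+\half$, and we take $\zeta:=\rho/m$. \qed
\end{proof}

\subsection{Diagrams}

A \emph{strand} is a walk $e_0,\Delta_1,e_1,\dots,\Delta_p,e_p$ with $p\ge1$, together with a sign $s_i=\pm1$ for each $e_i$, such that
\begin{itemize}
\item $e_{i-1}$ and $e_i$ are distinct edges of the triangle $\Delta_i$,
\item $\Delta_i$ and $\Delta_{i+1}$ are the two triangles containing $e_i$, and
\item $\varepsilon(\Delta_i,e_{i-1})s_{i-1}+\varepsilon(\Delta_i,e_i)s_i=0$.
\end{itemize}
We use two kinds of strands. An \emph{arc} is a strand whose ends $e_0$ and $e_p$ are boundary edges. A \emph{loop} is a cyclic strand, with indices taken modulo $p$.

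A \emph{diagram} consists of a consistent $\sigma$ and a collection of arcs and loops, which may cross and overlap. We require that every boundary edge $e$ with $B_e\sigma\ne0$ occurs exactly once as the end of an arc, with sign $B_e\sigma$, and that no other boundary edge occurs. Let $f^+_e$ and $f^-_e$ count the occurrences of $e$ with each sign. The \emph{vector} of the diagram is $(\sigma,f^+,f^-)$. Note that $y:=f^+-f^-$ is closed and equals $B_e\sigma$ on each boundary edge $e$. With $N:=r+1$, we call the diagram \emph{admissible} if
\[
\lab(\sigma,y)\in 2N\Z^r .
\]

Every stable set gives an admissible diagram. Let $\xi$ be $\half$ on the nodes of the stable set and their copies, and $-\half$ on all other nodes of $V'$. Then $y:=B\xi$ has entries in $\{0,\pm1\}$, and every triangle has either zero or two edges in the support of $y$. So the support is traced by pairwise disjoint simple arcs and loops, and $\lab(\xi|_T,y)=0$. We call this the \emph{diagram of the stable set}.

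Theorem~\ref{thm:upper} follows from the next two lemmas.

\begin{lemma}\label{lem:Q}
Within the bounds of Theorem~\ref{thm:upper}, one can construct an extended formulation for the convex hull $Q$ of the vectors of some finite family of admissible diagrams. The family includes the diagrams of all stable sets.
\end{lemma}

\begin{lemma}\label{lem:EF}
For any such $Q$, consider all $(\xi,f^+,f^-)$ with
\begin{equation}\label{eq:EF}
\begin{gathered}
(\xi|_T,f^+,f^-)\in Q,\qquad f^+-f^-=B\xi,\qquad \xi\in[-\half,\half]^{V'},\\
f^-_e=0\ \text{ for every original edge } e .
\end{gathered}
\end{equation}
Their image under $x_v:=\xi_v+\half$, where any copy of $v$ is used if $v\in Z$, equals $\STAB(G)$.
\end{lemma}

We prove Lemma~\ref{lem:Q} now, and Lemma~\ref{lem:EF} in Section~\ref{sec:correct}. We need a treewidth bound of a familiar kind. Its proof is the tree--cotree argument of Eppstein~\cite{Epp}.

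\begin{lemma}\label{lem:tw}
A graph of Euler genus at most $g$ with a dominating set of size $k$ has treewidth $O\big(\sqrt{(g+1)(g+k)}\big)$.
\end{lemma}

\begin{proof}
We may assume that the graph is connected and, after adding edges, that it is a triangulated multigraph. Choose a spanning forest of $k$ stars. Let $D$ be the dual graph without the edges dual to the forest. Then $D$ is connected, and $|E(D)|-|V(D)|\le g+k-2$ by Euler's formula. Pruning leaves and suppressing nodes of degree two reduces $D$ to $O(g+k)$ nodes. A graph of Euler genus $g$ with $m$ nodes has treewidth $O(\sqrt{(g+1)m})$, see~\cite{DMW}. So the claimed bound holds for $D$.

In a tree decomposition of $D$, replace every triangle by its nodes and the centers of their stars. The triangles that contain a given leaf of a star are connected in $D$. So are the triangles that meet a given star. We therefore obtain a tree decomposition of the original graph, with bags at most six times as large. \qed
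\end{proof}

\begin{proof}[of Lemma~\ref{lem:Q}]
The \emph{frontier} of a set $S$ of boundary edges is the set of nodes of $T$ incident with exactly one edge of $S$. Fix the diagram of a stable set. Its \emph{atoms} are the pairs of ends of its arcs, and the singletons formed by the other boundary edges.

\smallskip
\noindent\emph{Claim.} The atoms can be merged, two sets at a time, into the set of all boundary edges, so that every set that arises has a frontier of size at most $t=O\big(\sqrt{(g+1)(g+k)}\big)$.
\smallskip

Let $K$ be the multigraph whose nodes are the atoms, and in which each node of $T$ is an edge between the atoms of its two boundary edges. It has maximum degree at most four. To bound its treewidth, put a node at the midpoint of each boundary edge, join these nodes along the boundary and along the arcs, and add in each hole a node adjacent to all midpoints around it. The arcs are disjoint, so Lemma~\ref{lem:tw} applies to this graph, and $K$ is a minor of it.

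Take a rooted tree decomposition of $K$ of minimum width $\omega$, in which every bag has at most two children. Assign each atom to the highest bag that contains it. Working upward, at each bag first merge the sets of its children, and then add the atoms assigned to the bag one by one. Every edge that leaves one of these sets has an end in the current bag. So $t=4(\omega+1)$ works, which proves the claim.

We now generate diagrams by a dynamic program. Labels are computed in the group $\Gamma:=(\half\Z/2N\Z)^r$, which has order $(4N)^r$. Orient the holes, and let each boundary edge account for the coordinate of $\sigma$ at its first node. Then vectors and labels add up when disjoint parts of a diagram are combined. There are three kinds of states.
\begin{enumerate}[(1)]
\item A strand of length at most $|E'|$ is represented by its first and last signed edges and triangles, its length and its label. Such strands are generated by appending one step at a time.
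\item A collection of at most $j\le|E'|$ loops is represented by $j$ and its total label. Such collections are generated by adding one loop from (1) at a time, counting its first and last edge only once.
\item A part of a diagram on a set $S$ of boundary edges, with frontier of size at most $t$, is represented by $S$, the values of $\sigma$ on the frontier, and its label. It is generated in one of three ways. It may be a single edge $e$, with consistent values at its ends and $B_e\sigma=0$. It may be a pair of edges, with consistent values at their ends, joined by an arc from (1) with the required signs. Or it may be the union of two parts on disjoint sets that agree on their common frontier nodes.
\end{enumerate}
The root state combines a part on all boundary edges with a collection of loops, subject to the total label being zero in $\Gamma$. Consistency can be checked edge by edge because the copies of a node are consecutive. So every derivation from the root is an admissible diagram. By the claim, the diagram of every stable set has a derivation.

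A set $S$ is determined by its frontier and one bit for each hole. Also $|E'|=O(n+g)$ and $t=O(g+k)$. Hence the number of states and rules is at most $\big(2^k|\Gamma|\,(n+g)^t\big)^{O(1)}$, which is within the stated bound.

An acyclic dynamic program gives an extended formulation in the standard way~\cite{MRC}. Take a variable $z\ge0$ for each rule. Require that the rules generating the root have total value one. For every other state, require that the total value of the rules generating it equals the total value of the rules using it. Project $z$ to the weighted sum of the vectors contributed by the rules. Every derivation gives a feasible $z$. Conversely, given a feasible $z$, expand the root at random, choosing at each state a rule with probability proportional to its value. By induction from the root, the expected number of uses of each rule is its value. So $z$ projects into the convex hull $Q$ of the derived vectors. \qed
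\end{proof}

\section{Correctness of the extended formulation}\label{sec:correct}

An admissible diagram need not come from a stable set, and it may be cheaper than every stable set. We show that a linear function of the label makes up for any such saving. Since the label is zero on average in~\eqref{eq:EF}, this will prove Lemma~\ref{lem:EF}.

Fix costs $c\in\R^{E(G)}_{\ge0}$. Let $\beta$ be the minimum, over all stable sets, of the total cost of the edges with no end in the set. For $y\in\R^{E'}$ define
\[
\gamma(y):=\sum_{e\text{ original}}\big(c_e\max\{y_e,0\}+\beta\max\{-y_e,0\}\big).
\]
This function is nonnegative, convex and positively homogeneous. Write $y'\sqsubseteq y$ if every $y'_e$ lies between $0$ and $y_e$. In that case $\gamma(y)=\gamma(y')+\gamma(y-y')$.

\begin{lemma}\label{lem:clip}
If $\xi\in(\Z+\half)^{V'}$ and $\xi|_T$ is consistent, then $\gamma(B\xi)\ge\beta$.
\end{lemma}

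\begin{proof}
Truncate the entries of $\xi$ to $[-\half,\half]$, and call the result $\xi'$. Truncation is an odd, nondecreasing, $1$-Lipschitz map, so $B\xi'\sqsubseteq B\xi$. If $B\xi'$ is negative on an original edge, then $\gamma(B\xi')\ge\beta$ by the definition of $\gamma$. Otherwise $\xi'$ describes a stable set, and $\gamma(B\xi')\ge\beta$ by the definition of $\beta$. \qed
\end{proof}

Let $U:=\{u\in\R^{V'}\mid u|_T=0\}$. Let $Y\subseteq\R^r$ be the space of all labels $\eta=\lab(0,\zeta)$, where $\zeta$ is closed and vanishes on the boundary edges. By Lemma~\ref{lem:label}(i), $\eta$ determines $\zeta$ up to adding an element of $BU$. So
\[
\varphi(\eta):=\min_{u\in U}\gamma(\zeta+Bu)
\]
is a well-defined, convex and positively homogeneous function on $Y$.

\begin{lemma}\label{lem:half}
If $\zeta$ is as above and integer, then some integer vector $u\in U$ satisfies $\gamma(Bu-2\zeta)=2\varphi(-\eta)$.
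\end{lemma}

\begin{proof}
The function $u\mapsto\gamma(Bu-2\zeta)$ has minimum $2\varphi(-\eta)$ on $U$. It is affine on each cell of the arrangement of hyperplanes $B_eu=2\zeta_e$. These cells are pointed, because $(V',E')$ is connected and $T\neq\emptyset$. So the minimum is attained at a vertex $u$ of the arrangement. In the spanning subgraph formed by the edges with $B_eu=2\zeta_e$, every component contains a node of $T$ or an unbalanced cycle. For a node $v$ on such a cycle, $2u_v$ is a signed sum of the even numbers $2\zeta_e$. Thus each component has a node where $u$ is an integer, and integrality propagates along its edges. \qed
\end{proof}

\begin{lemma}\label{lem:lagrange}
There is a linear function $\lambda:\R^r\to\R$ such that every admissible diagram satisfies
\[
\gamma(y)-\lambda(\lab(\sigma,y))\ge\beta,\qquad\text{where } y=f^+-f^-.
\]
\end{lemma}

\begin{proof}
The function $\varphi$ is the support function of a compact convex set $\Lambda$ in the dual space of $Y$. Let $\lambda$ be the centroid of $\Lambda$ in its affine hull, extended linearly to $\R^r$. By a theorem of Minkowski, a compact convex set $C$ of dimension at most $r$ with centroid $0$ satisfies $-C\subseteq rC$, see~\cite{BF}. So $\psi:=\varphi-\lambda$ satisfies
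\begin{equation}\label{eq:sym}
\psi(-\eta)\le r\,\psi(\eta)\qquad\text{for all }\eta\in Y.
\end{equation}

Consider an admissible diagram, with $\lab(\sigma,y)=2N\eta$. Write $y=B\xi+2N\zeta$ as in Lemma~\ref{lem:label}(ii). For $s\in\Z+\half$ let $\theta(s):=\lfloor s/N\rfloor+\half$. On $\Z+\half$, this map is odd, nondecreasing and $1$-Lipschitz. It fixes $\pm\half$, and $\theta(s+N)=\theta(s)+1$. Let $\xi^\circ$ arise from $\xi$ by applying $\theta$ to each entry, and put
\[
y^\circ:=B\xi^\circ+2\zeta .
\]

We claim that $y^\circ\sqsubseteq y$. Let $e=vv'$ and $B_e\xi=a\xi_v+a'\xi_{v'}$. With $s:=a\xi_v+2N\zeta_e$ and $s':=-a'\xi_{v'}$, we have $y_e=s-s'$ and $y^\circ_e=\theta(s)-\theta(s')$. This proves the claim.

Now $y-y^\circ=B(\xi-\xi^\circ)+2r\zeta$, because $N-1=r$. Moreover $\xi-\xi^\circ\in U$. Therefore
\[
\gamma(y)=\gamma(y^\circ)+\gamma(y-y^\circ)\ge\gamma(y^\circ)+2r\varphi(\eta).
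\]
On the other hand, take $u$ from Lemma~\ref{lem:half}. Lemma~\ref{lem:clip} applies to $\xi^\circ+u$, and $\gamma$ is subadditive, so
\[
\beta\le\gamma\big(B(\xi^\circ+u)\big)\le\gamma(y^\circ)+2\varphi(-\eta).
\]
Combining the last two inequalities with~\eqref{eq:sym}, we obtain
\begin{align*}
\gamma(y)-\lambda(2N\eta)&\ge\beta-2\varphi(-\eta)+2r\varphi(\eta)-2(r+1)\lambda(\eta)\\
&=\beta-2\psi(-\eta)+2r\psi(\eta)\ \ge\ \beta ,
\end{align*}
as required. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:EF}]
The diagram of a stable set satisfies~\eqref{eq:EF}, so the image contains $\STAB(G)$.

Conversely, let $(\xi,f^+,f^-)$ satisfy~\eqref{eq:EF}, and let $x$ be its image. Then $x\ge0$. It is shown in~\cite{CFHW} that, in a graph without isolated nodes, every facet of $\STAB(G)$ other than a nonnegativity constraint has \emph{edge-induced} weights. This means that $w_v=\sum_{e\ni v}c_e$ for some $c\ge0$. For such weights, the facet inequality is equivalent to
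\begin{equation}\label{eq:target}
\sum_{uv\in E(G)}c_{uv}(1-x_u-x_v)\ge\beta .
\end{equation}
Take $\lambda$ from Lemma~\ref{lem:lagrange} for these costs. The linear inequality
\[
\sum_{e\text{ original}}\big(c_ef^+_e+\beta f^-_e\big)-\lambda\big(\lab(\sigma,f^+-f^-)\big)\ge\beta
\]
holds for every admissible diagram, since the sum is at least $\gamma(f^+-f^-)$. So it holds on $Q$. At our point, $\lab(\xi|_T,f^+-f^-)=\lab(\xi|_T,B\xi)=0$. On each original edge $uv$ we have $f^-_{uv}=0$ and $f^+_{uv}=1-x_u-x_v$. This gives~\eqref{eq:target}. Hence $x\in\STAB(G)$, which proves Lemma~\ref{lem:EF} and with it Theorem~\ref{thm:upper}. \qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{AWZ}
Artmann, S., Weismantel, R., Zenklusen, R.: A strongly polynomial algorithm for bimodular integer linear programming. In: STOC 2017, pp. 1206--1219

\bibitem{BF}
Bonnesen, T., Fenchel, W.: Theorie der konvexen K\"orper. Springer (1934)

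\bibitem{CGKMW}
Choi, M., Gorsky, M., Kim, G., McFarland, C., Wiederrecht, S.: Odd-cycle-packing-treewidth: On the maximum independent set problem in odd-minor-free graph classes. In: ICALP 2026. arXiv:2511.10019

\bibitem{CCMM}
Cohen-Addad, V., Colin de Verdi\`ere, \'E., Marx, D., de Mesmay, A.: Almost tight lower bounds for hard cutting problems in embedded graphs. J. ACM \textbf{68} (2021)

\bibitem{CFHJW}
Conforti, M., Fiorini, S., Huynh, T., Joret, G., Weltge, S.: The stable set problem in graphs with bounded genus and bounded odd cycle packing number. In: SODA 2020, pp. 2896--2915

\bibitem{CFHW}
Conforti, M., Fiorini, S., Huynh, T., Weltge, S.: Extended formulations for stable set polytopes of graphs without two disjoint odd cycles. arXiv:1911.12179 (2019)

\bibitem{book}
Cygan, M., Fomin, F.V., Kowalik, \L., Lokshtanov, D., Marx, D., Pilipczuk, M., Pilipczuk, M., Saurabh, S.: Parameterized Algorithms. Springer (2015)

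\bibitem{DMW}
Dujmovi\'c, V., Morin, P., Wood, D.R.: Layered separators in minor-closed graph classes with applications. J. Combin. Theory Ser. B \textbf{127}, 111--147 (2017)

\bibitem{Epp}
Eppstein, D.: Diameter and treewidth in minor-closed graph families. Algorithmica \textbf{27}, 275--291 (2000)

\bibitem{FJWY}
Fiorini, S., Joret, G., Weltge, S., Yuditsky, Y.: Integer programs with bounded subdeterminants and two nonzeros per row. J. ACM \textbf{72} (2025)

\bibitem{FKM}
Fiorini, S., Kober, S., McFarland, C.: Odd faces as a parameter for maximum independent set in embedded graphs. arXiv:2611.21256 (2026). To appear in SODA 2027

\bibitem{FMPTW}
Fiorini, S., Massar, S., Pokutta, S., Tiwary, H.R., de Wolf, R.: Exponential lower bounds for polytopes in combinatorial optimization. J. ACM \textbf{62} (2015)

\bibitem{KW}
Kaibel, V., Weltge, S.: A short proof that the extension complexity of the correlation polytope grows exponentially. Discrete Comput. Geom. \textbf{53}, 397--401 (2015)

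\bibitem{KNL}
Kisfaludi-Bak, S., Nederlof, J., van Leeuwen, E.J.: Nearly ETH-tight algorithms for planar Steiner tree with terminals on few faces. ACM Trans. Algorithms \textbf{16} (2020)

\bibitem{MRC}
Martin, R.K., Rardin, R.L., Campbell, B.A.: Polyhedral characterization of discrete dynamic programming. Oper. Res. \textbf{38}, 127--138 (1990)

\bibitem{Marx}
Marx, D.: Can you beat treewidth? Theory Comput. \textbf{6}, 85--112 (2010)

\bibitem{MSW}
Morell, S., Seidel, I., Weltge, S.: Minimum-cost integer circulations in given homology classes. In: SODA 2021

\end{thebibliography}
\end{document}
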